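\documentclass[twoside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ep}{\mathcal{E}^{\mathrm{per}}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Entropy thresholds for universality in multidimensional symbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $k\le d$ and $0\le h\le\infty$, whether some $\Z^d$ shift of finite type has a $\Z^k$-subaction that factors onto every effective $\Z^k$-system of entropy at most $h$. In particular, a single two-dimensional SFT does this for all effective $\Z$-systems of entropy zero, and none does it for any $h>0$. We also solve the corresponding problem for systems with a finite orbit, where one extra dimension suffices exactly when $h<\infty$.

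Finally, we show that every effective $\Z^k$-system of entropy zero is a factor of a subaction of a $\Z^{k+1}$-SFT, and that this fails for some minimal effective systems of arbitrarily small entropy.
\end{abstract}
\maketitle
\markboth{Entropy thresholds for universality}{Entropy thresholds for universality}

\section{Introduction}

\subsection{Universality and entropy}

Multidimensional shifts of finite type can simulate a great variety of dynamical systems. This paper concerns how many systems a single one can simulate at once, and how many dimensions it needs in order to do so.

Here is the setting; details are in sections \ref{sec:defs} and \ref{sec:rec}. A $\Z^d$ \emph{shift of finite type} (SFT) consists of the colorings of $\Z^d$ that avoid finitely many given patterns. Its \emph{$\Z^k$-subaction} is the same space with the action of the first $k$ coordinate shifts. An \emph{effective $\Z^k$-system} (EDS) is a subshift over the Cantor set defined by a recursively enumerable list of forbidden cylinders. Subactions of SFTs are effective, and they need not be expansive.

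We call an SFT \emph{universal for} a class of $\Z^k$-systems if its $\Z^k$-subaction factors onto every member of the class. Following Hochman \cite{H09a}, a $\Z^d$-SFT is \emph{$(d,k)$-universal} if it is universal for the $\Z^k$-subactions of $\Z^d$-SFTs. Hochman proved that some $\Z$-EDS factors onto all others, and deduced that $(d,1)$-universal SFTs exist for $d\ge3$. He also proved that there are none for $k\ge2$. The case $(2,1)$ was left open.

Two things have since been learned about dimension two. Aubrun and Sablik \cite{AS}, and Durand, Romashchenko and Shen \cite{DRS}, showed that each \emph{expansive} $\Z$-EDS is a factor of the subaction of a $\Z^2$-SFT, which depends on the system. On the other hand, an example of Jeandel, the mirror shift over the Cantor set, shows that expansiveness cannot simply be dropped (see \cite{BSS}). That example has infinite entropy, which suggests grading the problem by entropy.

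For $0\le h\le\infty$, let $\E_k(h)$ be the class of $\Z^k$-EDS of topological entropy at most $h$.

\begin{thm}\label{thm:main}
Let $1\le k\le d$ and $0\le h\le\infty$. There is a $\Z^d$-SFT which is universal for $\E_k(h)$ if and only if $k=1$ and either $d\ge3$, or $d=2$ and $h=0$.
\end{thm}

Thus one two-dimensional SFT accounts for all effective $\Z$-systems of entropy zero, expansive or not. For $h>0$ the failure is already caused by minimal effective subshifts, and this answers two questions from \cite{H09a}.

\begin{cor}\label{cor:questions}
\emph{(a)} There is a $(d,k)$-universal SFT if and only if $k=1$ and $d\ge3$.

\emph{(b)} For no $d$ does a $\Z^d$-SFT factor onto all minimal $\Z^d$-SFTs. In particular there is no universal minimal SFT.
\end{cor}

Part (a) alone can also be obtained by combining Jeandel's argument with \cite{AS,DRS}; see lemma \ref{lem:mirror}.

For systems having a finite orbit much more is possible, and the rank no longer matters. Let $\Ep_k(h)$ consist of the members of $\E_k(h)$ with at least one finite orbit.

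\begin{thm}\label{thm:periodic}
Let $1\le k\le d$ and $0\le h\le\infty$. There is a $\Z^d$-SFT which is universal for $\Ep_k(h)$ if and only if either $d\ge k+2$, or $d=k+1$ and $h<\infty$.

Moreover, for each $h<\infty$ there is a $\Z^2$-SFT which is universal for those members of $\E_1(h)$ that have a subsystem in $\E_1(0)$.
\end{thm}

The two theorems are summarized in the following table, which lists the values of $h$ for which a universal $\Z^d$-SFT exists.
\[
\begin{array}{l|ccc}
 & d=k & d=k+1 & d\ge k+2\\ \hline
\E_1(h) & \text{none} & h=0 & \text{all}\\
\E_k(h),\ k\ge2 & \text{none} & \text{none} & \text{none}\\
\Ep_k(h),\ k\ge1 & \text{none} & h<\infty & \text{all}
\end{array}
\]

Behind the positive part of theorem \ref{thm:main} is a one-dimensional statement. Hochman's universal $\Z$-EDS has infinite entropy, but for $\E_1(0)$ it can be replaced by a small subshift.

\begin{thm}\label{thm:subshift}
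For every $\varepsilon>0$ there is an effective $\Z$-subshift over a finite alphabet, of entropy less than $\varepsilon$, which factors onto every member of $\E_1(0)$. No member of $\E_1(0)$ has this property. If $h>0$, then no system of finite entropy factors onto every member of $\E_1(h)$.
\end{thm}

Ballier \cite{Ba} studied universality under more permissive notions of simulation, and asked whether an entropy bound is the only additional requirement when factor maps are used. The last assertion is proved using a recursive sequence of binary subshifts, so the answer is negative.

\subsection{Realization with one extra dimension}

Every $\Z^k$-EDS is a factor of a subaction of a $\Z^{k+2}$-SFT \cite{H09b}. In view of \cite{AS,DRS} and theorem \ref{thm:periodic}, one might expect $k+1$ dimensions to suffice for each individual system of finite entropy. This is false, and the threshold is again zero.

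\begin{thm}\label{thm:realization}
Let $k\ge1$. Every $\Z^k$-EDS of entropy zero is a factor of the $\Z^k$-subaction of a $\Z^{k+1}$-SFT. For every $\varepsilon>0$ there is a minimal $\Z^k$-EDS of entropy less than $\varepsilon$ which is not a factor of any such subaction.
\end{thm}

The usual counting argument cannot give this, since it only detects systems that carry too much information. We use an obstruction of a different kind. To each $\Z^{k+1}$-SFT $X$ we attach a number $P(X)$ such that $P(X)-\ent(Y)$ is computable from above for all sufficiently rigid factors $Y$ of the subaction. Both terms are computable from above, but their difference need not be.

\subsection*{Organization}
Sections \ref{sec:defs} and \ref{sec:rec} collect notation and known results. Section \ref{sec:exist} contains the constructions of universal systems. Section \ref{sec:nonexist} contains the obstructions, and completes the proofs of theorems \ref{thm:main}, \ref{thm:periodic} and \ref{thm:subshift} and of corollary \ref{cor:questions}. Theorem \ref{thm:realization} is proved in section \ref{sec:realization}, and section \ref{sec:problems} lists some problems.

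\section{Definitions and notation}\label{sec:defs}

A $\Z^k$-system is a non-empty compact metric space with an action $(T^u)_{u\in\Z^k}$ by homeomorphisms. A \emph{morphism} is a continuous equivariant map, and a factor map is a surjective morphism. From now on the word \emph{subshift} refers to a finite alphabet. Logarithms are in base $2$, and $\ent$ denotes topological entropy. We put $Q_N=[0,N)^k\cap\Z^k$, and write $L_N(Y)$ for the set of patterns on $Q_N$ occurring in a subshift $Y$.

Considering only coordinate subactions loses nothing: any other subgroup of rank $k$ is reduced to this case by changing coordinates and grouping sites into blocks. Extending the configurations of an SFT constantly in a new direction gives an SFT with the same subactions. Hence an existence statement for one value of $d$ implies it for all larger values.

For $x\in A^{\Z^{k+1}}$, the $j$-th \emph{layer} of $x$ is its restriction to $\Z^k\times\{j\}$. We write $S$ for the shift in the last direction, so that layer $0$ of $Sx$ is layer $1$ of $x$.

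Every SFT is isomorphic to a \emph{nearest neighbor} SFT, whose forbidden patterns are pairs of adjacent symbols. For a box $Q$, let $\partial Q$ be the set of sites of $Q$ adjacent to its complement. If two points $x,x'$ of a nearest neighbor SFT agree on $\partial Q$, then the configuration equal to $x'$ on $Q$ and to $x$ elsewhere is again in the SFT. We say that it is obtained by \emph{pasting} $x'|_Q$ into $x$.

\section{Effective dynamical systems}\label{sec:rec}

We abbreviate ``recursively enumerable'' to RE. A real number is \emph{upper semicomputable} if it is the infimum of a recursive sequence of rationals.

Let $\Omega=(\{0,1\}^{\N})^{\Z^k}$. Enumerate the algorithms that list cylinder sets of $\Omega$. For $e\ge0$, let $Y_e$ be the set of points whose orbit avoids all cylinders listed by the $e$-th algorithm. An EDS is a system isomorphic to a non-empty $Y_e$. A subshift is effective if it is defined by an RE set of forbidden patterns.

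For $y\in\Omega$, let $y^{[n]}\in(\{0,1\}^n)^{\Z^k}$ be obtained by keeping the first $n$ bits at each site, and let $Y^{[n]}=\{y^{[n]}:y\in Y\}$. Let $Z_{e,n}$ be the possibly empty SFT over $\{0,1\}^n$ defined by those cylinders which are listed in the first $n$ steps of the $e$-th algorithm and involve only the first $n$ bits. It can be computed from $(e,n)$, and
\begin{equation}\label{eq:approx}
y\in Y_e\iff y^{[n]}\in Z_{e,n}\text{ for all }n\ge1.
\end{equation}
By compactness, the relation ``$C\cap Y_e=\emptyset$'' between clopen sets $C$ and indices $e$ is RE. In particular so is the relation ``$L_N(Y_e^{[n]})\subseteq W$''. Searching through all pairs $(N,W)$ gives the following.

\begin{lem}\label{lem:search}
There is an algorithm which takes $e,n,m$ and a rational $c>0$ and, if it halts, outputs a power of two $N\ge2^m$ and a non-empty set $W$ of patterns on $Q_N$ with
\[
L_N(Y_e^{[n]})\subseteq W,\qquad |W|\le2^{cN^k}.
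\]
It halts whenever $Y_e\ne\emptyset$ and $\ent(Y_e)<c$.
\end{lem}

We shall use two known theorems.

\begin{thm}[Hochman \cite{H09a,H09b}]\label{thm:H}
The product of a uniformly effective sequence of EDS is an EDS. There is a $\Z$-EDS which factors onto every $\Z$-EDS. Every $\Z^k$-EDS is a factor of the $\Z^k$-subaction of a $\Z^{k+2}$-SFT.
\end{thm}

\begin{thm}[\cite{AS,DRS}; the minimal case is from \cite{DR}]\label{thm:sim}
If $Y$ is an effective $\Z^k$-subshift, then there are a $\Z^{k+1}$-SFT $X$ and a map of symbols which sends $X$ onto the set of configurations $(u,j)\mapsto y(u)$, $y\in Y$. In particular the $\Z^k$-subaction of $X$ factors onto $Y$. If $Y$ is minimal then $X$ can be chosen minimal.
\end{thm}

\section{Universal systems}\label{sec:exist}

\subsection{Entropy zero}

Systems of entropy zero have symbolic extensions \cite{BFF}. We need an effective version of this fact, and for $k=1$ a simultaneous one. We store the codes on sparse arithmetic progressions, a device also used in \cite{HM,Ba}. To keep the resulting subshift non-empty we borrow Hochman's idea \cite{H09a} of imposing a constraint only after checking that it can be satisfied.

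\begin{lem}\label{lem:zero}
\emph{(a)} Every member of $\E_k(0)$ is a factor of an effective $\Z^k$-subshift.

\emph{(b)} For every $\varepsilon>0$ there is an effective $\Z$-subshift $U$ with $\ent(U)<\varepsilon$ which factors onto every member of $\E_1(0)$.
\end{lem}

\begin{proof}
\emph{Markers.} Let $\val$ denote the $2$-adic valuation. Let $O$ be the set of $t\in\{0,1\}^\Z$ for which there is a $2$-adic integer $\theta$ with
\[
t(i)\equiv\val(\theta+i)\pmod 2\qquad\text{whenever }\theta+i\ne0.
\]
This is a subshift. Its words of length $2^l$ are obtained by choosing $\theta$ modulo $2^l$ and one further bit, so $O$ has a recursive language and entropy zero.

The word $t|_{[0,2^{l+1})}$ determines $\theta$ modulo $2^l$. Indeed, if $\val(\theta-\theta')=a<l$, then some $0\le i<2^{a+2}$ has $\val(\theta+i)=a+1$, and hence $\val(\theta'+i)=a$. Thus $\theta=\theta(t)$ is unique, its residues are given by computable local rules, and $\theta(Tt)=\theta(t)+1$.

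Let $\Z^k$ act coordinatewise on $O^k$, and put $V=O^k\times\{0,1\}^{\Z^k}$. This is an effective subshift. Given $(t,z)\in V$ and $m\ge1$, define \emph{track $m$} to be
\[
\{u\in\Z^k:\val(\theta(t_1)+u_1)=m-1\}.
\]
The tracks are disjoint. For $N$ a power of two, the \emph{$N$-cubes} are the sets $u+Q_N$ with $\theta(t_i)+u_i\equiv0\pmod N$ for all $i$. They partition $\Z^k$. If $N\ge2^m$, then each of them contains $2^{-m}N^k$ sites of track $m$, in the same relative positions.

\emph{Codes.} Choose $m_0$ with $2^{-m_0}<\varepsilon$, and a recursive injection $(e,n)\mapsto m(e,n)>m_0$. For each $e$, do the following for $n=1,2,\ldots$ in turn. Run the algorithm of lemma \ref{lem:search} with $m=m(e,n)$ and $c=2^{-m}$. If it returns $(N,W)$, choose a surjection from the binary strings of length $2^{-m}N^k$ onto $W$. Applying it in each $N$-cube to the bits of $z$ on track $m$ defines a block code
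\[
\varphi_{e,n}:V\to(\{0,1\}^n)^{\Z^k}.
\]
Let $C_{e,n}$ be the following condition on $(t,z)$, whose second half is omitted for $n=1$:
\[
\varphi_{e,n}(t,z)\in Z_{e,n}\qquad\text{and}\qquad\varphi_{e,n}(t,z)^{[n-1]}=\varphi_{e,n-1}(t,z).
\]
It amounts to a finite list of forbidden patterns, which we can compute.

Suppose that $Y_e\in\E_k(0)$. Then $C_{e,n}$ is defined for all $n$. By \eqref{eq:approx}, a point satisfying all these conditions determines a point $y\in Y_e$ with $y^{[n]}=\varphi_{e,n}(t,z)$, and this correspondence is a morphism. Conversely, given any $t$ and any $y\in Y_e$, we can fill each track $m(e,n)$ so that $\varphi_{e,n}(t,z)=y^{[n]}$, because $W\supseteq L_N(Y_e^{[n]})$. This proves (a).

\emph{All indices at once.} Now let $k=1$. Call $(e,n)$ \emph{accepted} if $C_{e,1},\ldots,C_{e,n}$ are defined and have a common solution in $V$. These conditions involve $t$ only through $\theta(t)$ modulo some known $2^l$. So they define a $\Z$-SFT over $(\Z/2^l\Z)\times\{0,1\}$, whose first coordinate increases by one at each step. Emptiness of a $\Z$-SFT is decidable, so the set of accepted pairs is RE. Furthermore, shifting a solution moves $\theta(t)$ through all residues modulo $2^l$. Hence if $(e,n)$ is accepted there is a solution for \emph{every} $t\in O$.

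Let $U$ consist of the $(t,z)\in V$ which satisfy $C_{e,n}$ for all accepted $(e,n)$, and in which $z$ vanishes on tracks $1,\ldots,m_0$. This set is defined by an RE list of patterns, and its entropy is at most $2^{-m_0}$.

Fix $t\in O$. By compactness, for each $e$ there is a filling of the tracks $m(e,\cdot)$ which satisfies all accepted conditions with first index $e$. Different indices use disjoint tracks, so such fillings can be combined freely. In particular $U\ne\emptyset$. If $Y_e\in\E_1(0)$, then all pairs $(e,n)$ are accepted and we get a morphism $U\to Y_e$. It is onto, since the filling for $e$ may be taken to encode any given point of $Y_e$.
\end{proof}

\subsection{Finite entropy}

A system of finite entropy need not have a symbolic extension \cite{BFF}, so we cannot hope to store it in one layer. Instead we store its approximations $Y^{[n]}$ in different layers, all over the same alphabet, and use the layers in between to compare them.

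\begin{defn}
Let $B$ be a finite alphabet and let $R_1,R_2,\ldots\subseteq(B\times B)^{\Z^k}$ be a recursive sequence of SFTs. If the set
\[
\{(z_n)_{n\ge1}: z_n\in B^{\Z^k},\ (z_n,z_{n+1})\in R_n\text{ for all }n\}
\]
is non-empty, we call it, with the diagonal action, a \emph{chain system} over $B$.
\end{defn}

\begin{lem}\label{lem:chain}
Let $b\in\N$. Every $\Z^k$-EDS of entropy less than $b$ is a factor of a chain system over $B=\{0,1\}\times\{0,1\}^b$.
\end{lem}

\begin{proof}
Let the system be $Y_e$. For each $n$, obtain $(N,W)$ from lemma \ref{lem:search} with $c=b$ and $m=0$, and choose a surjection $(\{0,1\}^b)^{Q_N}\to W$. Call a site of $z\in B^{\Z^k}$ marked if its first bit is $1$. Define a block code $\varphi_n$ as follows. If $u-Q_N$ contains exactly one marked site $v$, apply the surjection to the remaining bits on $v+Q_N$ to get $w\in W$, and set $\varphi_n(z)(u)=w(u-v)$. Otherwise set $\varphi_n(z)(u)=0^n$. Marking the sites of $N\Z^k$ shows that the image of $\varphi_n$ contains $Y_e^{[n]}$. Put
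\[
R_n=\{(z,z'):\varphi_n(z)\in Z_{e,n},\ \varphi_{n+1}(z')^{[n]}=\varphi_n(z)\}.
\]
By \eqref{eq:approx}, the equations $y^{[n]}=\varphi_n(z_n)$ define a morphism from the chain system to $Y_e$. It is onto, since for $y\in Y_e$ we may choose $z_n\in\varphi_n^{-1}(y^{[n]})$ separately for each $n$.
\end{proof}

The $R_n$ are arbitrarily complicated. Nevertheless one finite set of local rules can check all of them.

\begin{lem}\label{lem:machine}
For every finite $B$ there is a $\Z^{k+1}$-SFT $X_B$ such that every chain system over $B$ is a factor of some clopen $\Z^k$-invariant subset of $X_B$.
\end{lem}

\begin{proof}
Layer $j$ will carry registers $a_j,b_j\in B^{\Z^k}$ and $c_j\in\{0,1\}^{\Z^k}$. It will also carry one instruction $\iota(j)$, written at all of its sites. The registers of layer $j+1$ equal those of layer $j$, except as specified by $\iota(j)$:
\begin{itemize}
\item $\mathsf{set}$: $c_{j+1}\equiv1$.
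\item $\mathsf{test}(\sigma)$, for $\sigma\in B\times B$: $c_{j+1}(u)=1$ if and only if $c_j(u)=1$ and $(a_j(u),b_j(u))=\sigma$.
\item $\mathsf{move}(v)$, for $v\in\Z^k$ of length one: $c_{j+1}(u)=c_j(u-v)$.
\item $\mathsf{reject}$: nothing changes, but it is required that $c_j\equiv0$.
\item $\mathsf{next}$: $a_{j+1}=b_j$, and $b_{j+1}$ is arbitrary.
\item $\#$, $*$, $\circ$: nothing changes.
\end{itemize}
These are finitely many local rules.

Let $p$ be a pattern over $B\times B$ with support $F$. Consider the program which begins with $\mathsf{set}$, follows a lattice path through $F$ using $\mathsf{move}$, performs $\mathsf{test}(p(v))$ at each $v\in F$, and ends with $\mathsf{reject}$. When the path is at $v$, we have $c(u+v)=1$ exactly if $T^u(a,b)$ agrees with $p$ at the sites tested so far. So the program leaves $a,b$ unchanged, and it can be executed if and only if $p$ does not appear in $(a,b)$. Concatenating such programs gives, for any SFT $R$ over $B\times B$, a program $\Pi(R)$ which can be executed if and only if $(a,b)\in R$.

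Enumerate the algorithms which print a finite or infinite sequence of instructions other than $\#,*,\circ$, and let $\pi_e$ be the output of the $e$-th. Let $I$ be the $\Z$-subshift of instruction sequences in which the word $\#\,{*}^e\circ w$ is forbidden whenever $\pi_e$ has at least $|w|$ terms and does not begin with $w$. This is an effective subshift. If $\pi_e$ is infinite, then $I$ contains the sequence
\begin{equation}\label{eq:program}
\cdots{*}\,{*}\,{*}\,\#\,{*}^e\circ\pi_e .
\end{equation}
Apply theorem \ref{thm:sim} to $I$, exchange the two axes, and extend constantly in the remaining directions. This gives a $\Z^{k+1}$-SFT with a map of symbols onto the set of configurations $(u,j)\mapsto\iota(j)$, $\iota\in I$. Let $X_B$ be obtained by adding to it the registers and their rules.

Given a chain system defined by $(R_n)$, choose $e$ with
\[
\pi_e=\Pi(R_1)\ \mathsf{next}\ \Pi(R_2)\ \mathsf{next}\ \cdots.
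\]
The set of points of $X_B$ whose layers $0,\ldots,e+1$ carry $\#\,{*}^e\circ$ is clopen and $\Z^k$-invariant. In such a point the subsequent layers carry $\pi_e$. Let $z_n$ be the register $a$ at the start of $\Pi(R_n)$. At that moment the register $b$ equals $z_{n+1}$, so $(z_n,z_{n+1})\in R_n$. This defines a morphism to the chain system.

To lift a given point $(z_n)$, use the instructions \eqref{eq:program}, put $(a,b,c)=(z_1,z_2,0)$ in all layers $j\le0$, and load $z_{n+2}$ into $b$ at the $n$-th occurrence of $\mathsf{next}$.
\end{proof}

\begin{proof}[Proof of existence in theorems \ref{thm:main} and \ref{thm:periodic}]
In theorem \ref{thm:main}, the case $d\ge3$ is theorem \ref{thm:H}. For $d=2$ and $h=0$, apply theorem \ref{thm:sim} to the subshift $U$ of lemma \ref{lem:zero}.

For theorem \ref{thm:periodic} we use the following remark. Suppose that a clopen invariant subset $E'$ of a system $E$ factors onto $Y$, and that a system $F$ has a morphism into $Y$. Then $E\times F$ factors onto $Y$: use the first map on $E'\times F$ and the second on its complement.

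The subshift $U$ factors onto every finite cycle. So the effective subshift $U^k$, with the coordinatewise action, factors onto every $(\Z/N\Z)^k$, and hence onto every finite $\Z^k$-orbit. Let $F$ be a $\Z^{k+1}$-SFT whose subaction factors onto $U^k$. This subaction has a morphism into every system with a finite orbit. For $k=1$ it has a morphism into every system with a subsystem in $\E_1(0)$.

If $h<\infty$, take an integer $b>h$ and $B$ as in lemma \ref{lem:chain}. By lemmas \ref{lem:chain} and \ref{lem:machine} and the remark, $X_B\times F$ has all the required properties.

It remains to treat $h=\infty$ and $d=k+2$. Let $E\subseteq\Omega$ consist of the configurations $u\mapsto1^e0\,y(u)$, for $e\ge0$ and $y\in Y_e$, together with the configuration all of whose bits are $1$. This is an EDS: we forbid adjacent sites exactly one of which begins with $1^e0$, and we forbid the cylinders defining $Y_e$ with $1^e0$ prefixed at each site. Every $\Z^k$-EDS is isomorphic to a clopen invariant subset of $E$. So $E\times U^k$ factors onto every member of $\Ep_k(\infty)$, and theorem \ref{thm:H} applies to it.
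\end{proof}

\section{Nonexistence of universal SFTs}\label{sec:nonexist}

In the next two lemmas, and in section \ref{sec:realization}, $X\subseteq A^{\Z^{k+1}}$ is a nearest neighbor SFT and $f$ is a morphism from its $\Z^k$-subaction to a subshift. Composing $f$ with a power of $S$ does not change its image. We may therefore assume that
\begin{equation}\label{eq:window}
f(x)(0)\text{ depends only on the restriction of $x$ to }[-r,r]^k\times[0,D],
\end{equation}
where $r,D\ge1$.

The first lemma adapts the argument of Durand, Levin and Shen \cite{DLS} that every SFT has a point of low complexity.

\begin{lem}\label{lem:minimal}
If $f(X)$ is minimal, then $\ent(f(X))\le2\log|A|$.
\end{lem}

\begin{proof}
Let $Q=Q_n\times[0,D]$. For each pattern on $\partial Q$ occurring in $X$, fix an extension to $Q$ occurring in $X$. Take $x\in X$, and replace its pattern on each box $Q+(nu,0)$, $u\in\Z^k$, by the chosen pattern with the same boundary. The result $x'$ lies in $X$. Its layers $0,\ldots,D$ form an array of blocks from a list of size at most $|A|^{|\partial Q|}$. So the orbit closure of $f(x')$, which is $f(X)$, has entropy at most $n^{-k}|\partial Q|\log|A|$. Finally $n^{-k}|\partial Q|\to2$.
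\end{proof}

The second is Jeandel's argument, applied to finite alphabets. Let $M_m$ be the $\Z^k$-subshift over $\{1,\ldots,m,\star\}$ of configurations which are symmetric about every hyperplane $\{u_1=c\}$ containing a $\star$. It is effective and has fixed points.

\begin{lem}\label{lem:mirror}
If $f(X)=M_m$, then $m\le|A|^2$.
\end{lem}

\begin{proof}
Let $C=(2r,2r+n]\times[0,n)^{k-1}$ and $Q=(C+[-r,r]^k)\times[0,D]$. For each $w\in\{1,\ldots,m\}^C$ choose $x_w\in X$ such that $f(x_w)$ has $\star$ at the origin and $w$ on $C$. Suppose that $x_w$ and $x_{w'}$ agree on $\partial Q$, and paste $x_{w'}|_Q$ into $x_w$. The image of the resulting point has $w'$ on $C$ and agrees with $f(x_w)$ on $\{u_1\le0\}$. By symmetry $w=w'$. Hence $m^{n^k}\le|A|^{|\partial Q|}$, and we let $n\to\infty$.
\end{proof}

We now construct the subshifts which defeat universality at small entropy. The method is a variant of Grillenberger's construction of strictly ergodic systems \cite{G}. Unique ergodicity and property (c) will be needed only in section \ref{sec:realization}.

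\begin{lem}\label{lem:family}
Given a prime $p$ and an algorithm approximating a number $q\in[0,1)$ from above, one can compute a description of an effective subshift $Y(p,q)\subseteq\{0,1\}^{\Z^k}$ with the following properties.
\begin{enumerate}
\item[(a)] $Y(p,q)$ is uniquely ergodic and has entropy $q$.
\item[(b)] Every finite or countable product $\prod_iY(p_i,q_i)$ with distinct $p_i$ is minimal.
\item[(c)] For infinitely many $\ell$, every set of points of $Y(p,q)$ which agree outside a cube of side $\ell$ has at most $(\ell+1)^{2k}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Compute rationals $1=\rho_0>\rho_1>\cdots$ tending to $q$. We define powers $1=n_0<n_1<\cdots$ of $p$ and sets $W_j\subseteq\{0,1\}^{Q_{n_j}}$ with $\log|W_j|=\lceil\rho_jn_j^k\rceil$, starting from $W_0=\{0,1\}$. Put $\ell_j=\lfloor\sqrt{n_j}\rfloor$. Each element of $W_{j+1}$ will be an array of blocks from $W_j$, and we require the following.
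\begin{enumerate}
\item All elements of $W_{j+1}$ have a common subarray, in a common position, which contains every $2\times\cdots\times2$ array of blocks from $W_j$.
\item In each element of $W_{j+1}$, the empirical distribution of the blocks is within $2^{-j}$, in total variation, of the uniform distribution on $W_j$.
\item For each coset of $\ell_{j+1}\Z^k$, the parity of the number of $1$'s in that coset is the same for all elements of $W_{j+1}$.
\end{enumerate}

To see that this is possible, fix a subarray as in (1), consisting of $c$ blocks. Let $n=mn_j$ with $m$ a large power of $p$. By the law of large numbers, at least half of the $|W_j|^{m^k-c}$ completions to an array on $Q_n$ satisfy (2). At least a fraction $2^{-n^{k/2}}$ of these have the same parities. The logarithm of the number that remain is at least $\rho_jn^k-O(n^{k/2})$, which exceeds $\lceil\rho_{j+1}n^k\rceil$ for large $m$. So $n_{j+1}$ and $W_{j+1}$ exist, and they can be found by exhaustive search.

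Let $Y=Y(p,q)$ be the set of configurations which, for every $j$, can be cut into blocks from $W_j$ along some coset of $n_j\Z^k$. This is a decreasing intersection of non-empty subshifts with uniformly recursive languages, so it is an effective subshift.

(a) Let $\nu_j$ be the invariant measure obtained by choosing a coset of $n_j\Z^k$ uniformly, and then filling its cubes with independent uniform elements of $W_j$. Its entropy is $n_j^{-k}\log|W_j|$, which tends to $q$. By (2), the frequency of a fixed pattern $w$ in any large cube of any point of $Y$ differs from $\nu_j[w]$ by at most $2^{-j}+O_w(1/n_j)$. So every invariant measure $\nu$ on $Y$ equals $\lim\nu_j$. By upper semicontinuity of entropy on the full shift, $\nu$ has entropy at least $q$. On the other hand, $\ent(Y)\le n_j^{-k}\log|W_j|$ for all $j$.

(b) Any pattern occurring in $Y$ lies in a $2\times\cdots\times2$ array of blocks from some $W_j$. By (1), in every point of $Y$ it occurs at all positions of some coset of $n_{j+1}\Z^k$. Finitely many such cosets belonging to distinct primes have a common point, by the Chinese remainder theorem. So every orbit in the product meets every non-empty cylinder.

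(c) Take $\ell=\ell_j$ with $j\ge1$. Suppose that two points of $Y$ agree outside a cube of side $\ell$, and can be cut into blocks from $W_j$ along the same coset. Corresponding blocks then differ in at most one site of each coset of $\ell\Z^k$, so by (3) they are equal. There are only $n_j^k\le(\ell+1)^{2k}$ cosets of $n_j\Z^k$.
\end{proof}

\begin{lem}\label{lem:primes}
Let $q\in(0,1)$ be rational. No $\Z^k$-system of finite entropy, and no $\Z^k$-subaction of a $\Z^{k+1}$-SFT, factors onto $Y(p,q)$ for all primes $p$.
\end{lem}

\begin{proof}
Factor maps onto $m$ of these subshifts define a morphism into their product. The product is minimal, so this morphism is onto. The product has entropy $mq$, and $m$ is arbitrary. This proves the first assertion, and with lemma \ref{lem:minimal} the second.
\end{proof}

\begin{proof}[Proof of nonexistence in theorem \ref{thm:main}]
Let $d=k=1$. A $\Z$-SFT has a point of some period $m$, so it has no morphism to the cycle of length $m+1$.

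The case $k=1$, $d=2$, $h>0$ follows from lemma \ref{lem:primes} with $q<h$.

For $k\ge2$ it suffices to treat $h=0$, and we follow the argument of \cite{H09a}. Kari \cite{K} proved that the tiling problem is undecidable for NW-deterministic tile sets, those in which a tile is determined by its upper and left neighbors. For such a set $\tau$, let $Z_\tau$ be its space of tilings, extended constantly to $\Z^k$. A tiled square is determined by its top row and left column, so $Z_\tau$ is empty or belongs to $\E_k(0)$. If $X$ were universal for $\E_k(0)$, then $Z_\tau$ would be non-empty if and only if some local rule mapped $X$ into $Z_\tau$. For a given rule this says that $X$ misses a certain clopen set, which is an RE condition. So non-emptiness of $Z_\tau$ would be RE. Emptiness is also RE, and this contradicts Kari's theorem.
\end{proof}

\begin{proof}[Proof of nonexistence in theorem \ref{thm:periodic}]
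The case $d=k+1$, $h=\infty$ follows from lemma \ref{lem:mirror}. The case $d=k=1$ is excluded by cycles, as above. If $d=k\ge2$, extend the $(k-1)$-dimensional subshifts $M_m$ constantly in the last direction. The results lie in $\Ep_k(0)$. If a $\Z^k$-SFT factored onto all of them, then its $\Z^{k-1}$-subaction would factor onto every $M_m$, contrary to lemma \ref{lem:mirror}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:questions}]
For $d=1$ both parts follow by considering cycles. Let $d\ge2$. By theorem \ref{thm:sim}, each $(d-1)$-dimensional subshift $Y(p,1/2)$ is a factor of the subaction of a minimal $\Z^d$-SFT. By lemma \ref{lem:primes}, no $\Z^{d-1}$-subaction of a $\Z^d$-SFT factors onto all these subactions. This proves (b), and also (a) for $(d,k)=(2,1)$. The other cases of (a) are in \cite{H09a}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:subshift}]
The first and last assertions follow from lemmas \ref{lem:zero} and \ref{lem:primes}. For the second, let $E=Y_e\in\E_1(0)$. Searching as in lemma \ref{lem:search}, we find a recursive sequence of integers $1\le c_1\le c_2\le\cdots$ with
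\[
|L_{nc_n+2n}(E^{[n]})|<2^{c_n}.
\]
Let $Y$ consist of the binary sequences which, for every $n$, have at most $c_n$ ones in each interval of length $nc_n$. It is effective. The ones have density zero uniformly, so $\ent(Y)=0$.

Every sequence supported in $\{0,n,\ldots,(c_n-1)n\}$ belongs to $Y$. Indeed, for $m<n$ an interval of length $mc_m$ contains at most $c_m$ multiples of $n$, and for $m\ge n$ we have $c_n\le c_m$. Thus $|L_{nc_n}(Y)|\ge2^{c_n}$. A factor map $E\to Y$ would, for large $n$, be given by a block code of radius $n$ on $E^{[n]}$. This contradicts the choice of $c_n$.
\end{proof}

\section{Realization with one extra dimension}\label{sec:realization}

Let $X\subseteq A^{\Z^{k+1}}$ be a nearest neighbor SFT, and let $f$ satisfy \eqref{eq:window}. Let $\mu$ be a probability measure on $X$ which is invariant under all of $\Z^{k+1}$. It defines two stationary $\Z^k$-processes: the layer $\xi=x|_{\Z^k\times\{0\}}$, and $\eta=f(x)$. Write $\xi_n,\eta_n$ for their restrictions to $Q_n$, and $h_\mu$ for the entropy of a $\Z^k$-process. We use the standard formulas
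\[
h_\mu(\eta\,|\,\xi)=h_\mu(\xi,\eta)-h_\mu(\xi)=\lim_n\frac{H_\mu(\eta_n\,|\,\xi_n)}{n^k}=\lim_n\frac{H_\mu(\eta_n\,|\,\xi)}{n^k},
\]
the last of which is the Abramov--Rokhlin formula \cite{WZ}. Define
\[
P(X)=\sup_\mu h_\mu(\xi),\qquad P(X,f)=\sup_\mu h_\mu(\xi\,|\,\eta),
\]
where $\mu$ ranges over all such measures. If the rules defining $X$ have no solution, we set both numbers equal to $0$.

\begin{lem}\label{lem:usc}
$P(X)$ and $P(X,f)$ are upper semicomputable, uniformly in the local rules defining $X$ and $f$.
\end{lem}

\begin{proof}
The first number is the case of constant $f$. The functions
\[
g_i(\mu)=2^{-ik}H_\mu(\xi_{2^i}\,|\,\eta_{2^i})
\]
are continuous. By subadditivity and stationarity they decrease to $h_\mu(\xi\,|\,\eta)$.

Consider probability vectors on the patterns on $[-L,L]^{k+1}$ that obey the rules of $X$. Let $\Delta_L$ be the set of those whose marginals on any two sub-boxes differing by a translation agree. This is a rational polytope which we can compute. For $L$ so large that $[-L,L]^{k+1}$ contains all sites on which $g_i$ depends, let $a(i,L)$ be the maximum of $g_i$ on $\Delta_L$, or $0$ if $\Delta_L$ is empty. These numbers are uniformly computable, so it suffices to show that their infimum $a$ equals $P(X,f)$.

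Clearly $P(X,f)\le a$, so we may suppose $a>0$. For fixed $i$, a subsequential limit of maximizers as $L\to\infty$ is an invariant measure on $X$ with $g_i\ge a$. So the compact sets $\{\mu:g_i(\mu)\ge a\}$ are non-empty and decreasing. A measure in their intersection has $h_\mu(\xi\,|\,\eta)\ge a$.
\end{proof}

The main point is that, although $f$ reads many layers, a single layer already accounts for all the entropy of a rigid factor.

\begin{lem}\label{lem:layer}
If $f(X)\subseteq Y(p,q)$, then $h_\mu(\eta\,|\,\xi)=0$ for every $\Z^{k+1}$-invariant $\mu$.
\end{lem}

\begin{proof}
Fix $M\ge1$. For $x\in X$ and $0\le j<M$, put $\eta^j(x)=f(S^{jD}x)$. This depends only on layers $jD,\ldots,(j+1)D$. Let $\ell>4r$ be as in lemma \ref{lem:family}(c), and let $n=\ell-4r$. We estimate the information in $(\eta^0_n,\ldots,\eta^{M-1}_n)$ in two ways.

Let $Q=[-r,n+r)^k\times[0,MD]$. Fix $x\in X$, let $x'\in X$ agree with it on $\partial Q$, and let $x''$ be obtained by pasting $x'|_Q$ into $x$. Then $\eta^j(x'')$ agrees with $\eta^j(x')$ on $Q_n$. It also agrees with $\eta^j(x)$ outside $[-2r,n+2r)^k$, which is a cube of side $\ell$. So as $x'$ varies, $\eta^j_n(x')$ takes at most $(\ell+1)^{2k}$ values. Therefore the tuple $(\eta^0_n,\ldots,\eta^{M-1}_n)$ takes at most
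\begin{equation}\label{eq:count}
|A|^{|\partial Q|}(\ell+1)^{2kM}
\end{equation}
values on $X$.

Next we build a random configuration. Let $\kappa(\cdot\,|\,\xi)$ be the conditional law under $\mu$ of layers $1,\ldots,D$ given layer $0$. Sample the layers of index at most $0$ from $\mu$. Then, for $j=0,1,\ldots$ in turn, sample layers $jD+1,\ldots,(j+1)D$ from $\kappa(\cdot\,|\,\text{layer }jD)$, conditionally independently of the lower layers.

Since $\mu$ is $S$-invariant, induction shows that each slab of layers $jD,\ldots,(j+1)D$ has the same law as under $\mu$. Any two adjacent sites lie in one of these slabs or in the lower half-space. So the configuration almost surely belongs to $X$.

The variables $\eta^0,\ldots,\eta^{j-1}$ are determined by the layers of index at most $jD$. By the chain rule, for our random point,
\[
H(\eta^0_n,\ldots,\eta^{M-1}_n)\ge\sum_{j=0}^{M-1}H(\eta^j_n\,|\,\text{layers}\le jD)=M\,H_\mu(\eta_n\,|\,\xi).
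\]
Comparing with \eqref{eq:count} gives
\[
M\,H_\mu(\eta_n\,|\,\xi)\le|\partial Q|\log|A|+2kM\log(\ell+1).
\]
Divide by $n^k$ and let $\ell\to\infty$ with $M$ fixed. We obtain $M\,h_\mu(\eta\,|\,\xi)\le2\log|A|$, and $M$ was arbitrary.
\end{proof}

\begin{cor}\label{cor:difference}
If the $\Z^k$-subaction of $X$ factors onto $Y(p,q)$, then $P(X)-q$ is upper semicomputable.
\end{cor}

\begin{proof}
Let $f$ be the factor map, normalized as in \eqref{eq:window}. Unique ergodicity gives $h_\mu(\eta)=q$ for every $\mu$, and lemma \ref{lem:layer} gives $h_\mu(\xi,\eta)=h_\mu(\xi)$. Hence $h_\mu(\xi\,|\,\eta)=h_\mu(\xi)-q$. Taking suprema, $P(X)-q=P(X,f)$, and lemma \ref{lem:usc} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:realization}]
The first statement follows from lemma \ref{lem:zero}(a) and theorem \ref{thm:sim}.

For the second, we may assume that $\varepsilon<1$ is rational. Let $\alpha=\sum_{i\in H}4^{-i}$, where $H\subseteq\N$ is RE but not recursive. Then $-\alpha$ is upper semicomputable, and $\alpha$ is not. Enumerate all nearest neighbor rules on $\Z^{k+1}$, and let $X_1,X_2,\ldots$ be the possibly empty SFTs that they define. Put
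\[
\beta_e=P(X_e)-\alpha,\qquad\delta_e=2^{-e}\varepsilon.
\]
By lemma \ref{lem:usc} the $\beta_e$ are uniformly upper semicomputable. So the infinite set
\[
J=\{(e,m):e\ge1,\ m\in\Z,\ \beta_e<(m+1)\delta_e\}
\]
is RE, and the numbers
\[
q_{e,m}=\max\{0,\beta_e-m\delta_e\}\in[0,\delta_e),\qquad(e,m)\in J,
\]
are uniformly upper semicomputable. Enumerate $J$ without repetition, and let $p_{e,m}$ be the $i$-th prime if $(e,m)$ is the $i$-th pair. By lemma \ref{lem:family} and theorem \ref{thm:H},
\[
Y=\prod_{(e,m)\in J}Y(p_{e,m},q_{e,m})
\]
is a minimal EDS.

Let $m_e=\lfloor\beta_e/\delta_e\rfloor$. Then $(e,m)\in J$ exactly when $m\ge m_e$, and $q_{e,m}=0$ for $m>m_e$. Hence
\[
\ent(Y)=\sum_eq_{e,m_e}<\sum_e\delta_e=\varepsilon.
\]
Suppose that the subaction of $X_e$ factors onto $Y$. Then it factors onto the coordinate $Y(p_{e,m_e},q_{e,m_e})$, so by corollary \ref{cor:difference} the number
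\[
P(X_e)-q_{e,m_e}=\alpha+m_e\delta_e
\]
is upper semicomputable. Since $m_e\delta_e$ is rational, this contradicts the choice of $\alpha$. Every $\Z^{k+1}$-SFT is isomorphic to some $X_e$, so the proof is complete.
\end{proof}

\section{Open Problems}\label{sec:problems}

Theorems \ref{thm:periodic} and \ref{thm:realization} show that entropy alone does not decide whether a given system can be realized with one extra dimension. The system constructed above cannot be, but after adding an isolated fixed point it can. We have no intrinsic criterion in general.

\begin{problem*}
Which minimal $\Z$-EDS are factors of subactions of $\Z^2$-SFTs? For strictly ergodic systems, is this equivalent to being a factor of an effective subshift?
\end{problem*}

Our counterexample depends on a non-computable number.

\begin{problem*}
Let $Y$ be a $\Z$-EDS of finite entropy such that $\ent(Y)$, the entropies of the $Y^{[n]}$ and the languages of the $Y^{[n]}$ are all uniformly computable. Must $Y$ be a factor of a subaction of a $\Z^2$-SFT?
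\end{problem*}

\end{document}
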